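# Drude weight and transverse sum rule in the ground state of coupled Luttinger liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse conductivity of spinless Luttinger liquids coupled by a one-particle hopping $t_\perp$ is studied at zero temperature, using operator inequalities that are uniform in the length and in the number of chains. For every exponent $\alpha>0$, we prove that the Drude weight becomes a vanishing fraction of the optical sum rule as $t_\perp\to0$, even if the thermodynamic limit is taken first. For $\alpha<\sqrt2-1$ this fraction is at most of order $t_\perp^{2\alpha/(1-\alpha)}$, and no larger exponent holds uniformly in the system size. For larger $\alpha$ a bound is set by the pair-hopping scale. The sum rule is obtained with its exact coefficient, and the normalized absorption is shown to converge to an explicit incoherent line shape. The results concern the bosonized model with a smooth cutoff and require no assumption on the nature of the ground state.

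PACS numbers: 71.10.Pm, 71.27.+a

&nbsp;

The coherence of the motion between weakly coupled Luttinger liquids (LL) has been debated since Anderson proposed that correlations can confine the electrons [1,2]. The question has a direct optical formulation. The transverse conductivity consists of a Drude peak and of absorption at finite frequency, and one asks which fraction $r$ of the total weight lies in the peak. For free fermions, $r=1$.

Capponi, Poilblanc and Mila [3] computed $r$ by exact diagonalization of three chains of spinless fermions. They found that it decreases together with the interchain hopping $t_\perp$ and can fall below 20%. Their data became unreliable for $t_\perp<0.1$, so the limit $t_\perp\to0$ was left open. They also pointed out that this limit need not commute with that of infinite length.

Perturbation theory cannot settle the matter, because it fails below a cross-over energy. Let $K$ be the LL parameter and $\alpha=(K+1/K-2)/2$ the one-particle exponent. The renormalization group gives the scale $t_\perp^{1/(1-\alpha)}$ for one-particle hopping. For $K<1$ it gives a second scale, $t_\perp^{1/(1-K)}$, for the pair hopping generated at second order [4,5]. The latter dominates when $\alpha>\sqrt2-1$ [6].

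The closest earlier result is due to Georges, Giamarchi and Sandler [7]. They obtained the law $\sigma(\omega)\propto t_\perp^2\omega^{2\alpha-1}$ at lowest order in $t_\perp$, and they predicted $r\propto t_\perp^{2\alpha/(1-\alpha)}$. This prediction relies on the limit of infinite transverse coordination [8], on a scaling form of the self-energy and on a Fermi liquid ground state. At finite coordination the ground state may instead order. Mastropietro [9] proved the $\omega^{2\alpha-1}$ law for two weakly interacting lattice chains, but only at temperatures above the cross-over. We know of no controlled result for $r$ at zero temperature and finite coordination.

This paper provides one, for any strength of the interaction. We remove the hopping by one unitary transformation per energy scale, in the spirit of flow equations [10], which Kehrein has applied to vertex operators in the sine-Gordon model [11]. The generators are time averages, as in Ref. [12]. The stiffness is then bounded with a flux-dependent trial state, an idea used in Refs. [13,14]. The new element is a bound on all the remainders which is uniform in the volume and does not require solving the problem below the cross-over.

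The model and the results are stated in Sec. I, and the properties of the decoupled chains are collected in Sec. II. The unitary transformation is constructed and controlled in Sec. III. It is applied to transport in Sec. IV.

## I. THE MODEL

We take $m\ge3$ chains of length $L\ge2$, with periodic boundary conditions in both directions, and set $N=mL$. The charge velocity and the short-distance cutoff are equal to one, and we write $t$ for $t_\perp$.

In bosonized form [15], chain $j$ carries bosons $b_{jp}$ with $0\ne p\in(2\pi/L)\mathbb Z$. Each of its branches $s=\pm$ carries an integer particle number $\mathcal N_{js}$ and a unitary Klein factor $F_{js}$ which lowers it. Klein factors with different labels anticommute. For any vector $q=(q_{js})$ we define

$$\tilde q_{js}=\tfrac12\left[K^{-1/2}(q_{j+}+q_{j-})+sK^{1/2}(q_{j+}-q_{j-})\right],\tag{1}$$

so that $\sum_s s\,\tilde q_{js}\tilde q'_{js}=\sum_s s\,q_{js}q'_{js}$. The decoupled chains are described by

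$$H_0=\sum_{j,p}|p|\,b^\dagger_{jp}b_{jp}+\frac{\pi}{L}\sum_{j,s}\tilde{\mathcal N}_{js}^{\,2},\tag{2}$$

whose vacuum is denoted by $|0\rangle$.

A hop from $j$ to $j+1$ on the branch $s$ changes $\mathcal N$ by a vector $q$ with two entries $\pm1$. We put $F_q=F^\dagger_{j+1,s}F_{js}$ and $F_{-q}=F_q^\dagger$. With $y_s=sx-\tau$, the corresponding unitary operator is

$$W_q(x,\tau;\xi)=F_q\exp\Big[-\frac{2\pi i}{L}\sum_{j,s}\tilde q_{js}\,y_s\big(\tilde{\mathcal N}_{js}+\tfrac12\tilde q_{js}\big)\Big]\,e^{b^\dagger(f)-b(f)},\tag{3}$$

$$f_{jp}=\Big(\frac{2\pi}{L|p|}\Big)^{1/2}\xi(p)\,\tilde q_{js}\,e^{-i|p|y_s},\qquad s=\operatorname{sgn}p .$$

Here $b^\dagger(f)=\sum f_{jp}b^\dagger_{jp}$, $b(f)$ is its adjoint, and $\xi$ is a cutoff profile. The operator $W_q$ is periodic in $x$, its dependence on $\tau$ is the evolution generated by $H_0$, and $W_{-q}=W_q^\dagger$.

We fix a smooth even function $0\le\zeta\le1$, equal to 1 for $|p|\le1$ and to 0 for $|p|\ge2$. The Hamiltonian is

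$$H=H_0+V,\qquad V=-t\sum_{j,s}\int_0^L dx\,\big[e^{iA}W_q(x,0;\zeta)+{\rm H.c.}\big],\tag{4}$$

where $A=2\pi\Phi_y/m$ is the Peierls phase of a transverse flux $\Phi_y$. The normalization of the fermion field has been absorbed in $t$. The totals $\sum_j\mathcal N_{j\pm}$ are conserved. We fix them at any values of modulus at most $m$, which covers both closed and open shells.

Since $H_0$ has a compact resolvent and $V$ is bounded, the ground state (GS) energy $E_0(A)$ is a lower envelope of analytic branches [16]. It is analytic apart from finitely many crossings per period, where its slope jumps downwards. We exclude these values of $A$ and denote by $\Psi$ any GS.

With the current $J=\partial_AH$, the conductivity is $2\pi D\,\delta(\omega)+\sigma^{reg}(\omega)$, where [17]

$$D=\frac{1}{2N}\frac{\partial^2E_0}{\partial A^2},\qquad
\sigma^{reg}(\omega)=\frac{\pi}{N}\sum_{E_n>E_0}\frac{|\langle n|J|\Psi\rangle|^2}{\omega}\,\delta(\omega-E_n+E_0).\tag{5}$$

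The total weight and the Drude fraction are

$$I=\pi D+\int_0^\infty\sigma^{reg}\,d\omega=-\frac{\pi}{2N}\langle\Psi|V|\Psi\rangle,\qquad r=\frac{\pi D}{I}.\tag{6}$$

Let $K\ne1$, and choose a number $\eta$ such that

$$0<\eta\le\alpha,\qquad \eta<\min(K,1/K).\tag{7}$$

One may take $\eta=\alpha$ exactly when $\alpha<\sqrt2-1$. We define

$$E^*=t^{1/(1-\eta)},\qquad \mathcal E=\max(E^*,1/L),\qquad \chi_L=\frac{\langle0|VH_0^{-1}V|0\rangle}{Nt^2}.$$

It is shown in Sec. II that $\chi_L$ has a finite limit $\chi>0$. Our results are the following.

**(A)** *There are constants $t_0>0$ and $C$, depending only on $K$, $\eta$ and $\zeta$, such that for $0<t\le t_0$ and all $m$, $L$, $A$,*

$$\Big|\frac{E_0}{N}+\chi_Lt^2\Big|\le C\mathcal E^2,\qquad |I-\pi\chi_Lt^2|\le Ct\,\mathcal E^{1+\eta},\qquad D\le Ct\,\mathcal E^{1+\eta}.\tag{8}$$

*In particular, for $L\ge1/E^*$ one has $D\le CE^{*2}$ and*

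$$r\le C\,t^{2\eta/(1-\eta)}.\tag{9}$$

**(B)** *Let $\eta=\alpha<\sqrt2-1$, fix $m$, and add one right mover to the closed shell. There are $c,c'>0$ such that $\sup_AD\ge c'\,t\,L^{-1-\alpha}$ for $2\le L\le c/E^*$. At $L=c/E^*$ the power of $t$ in Eq. (9) is therefore attained.*

**(C)** *Let $t\to0$ with $L\ge1/E^*$ and with $m$, $A$ arbitrary. For every fixed $\omega_0>0$,*

$$\frac1I\Big[\pi D+\int_0^{\omega_0}\sigma^{reg}\,d\omega\Big]\longrightarrow\frac1\chi\int_0^{\omega_0}\frac{\nu(d\omega)}{\omega},\tag{10}$$

*where $\nu$ is given by Eq. (18) below. The right-hand side is proportional to $\omega_0^{2\alpha}$ for $\omega_0\le2$.*

The bounds are uniform in the flux, so Eq. (9) also holds for the ratio of flux averages studied in Ref. [3].

## II. LL EXPONENTS AND CORRELATIONS OF THE DECOUPLED CHAINS

For a single hop, $\sum_j\tilde q_{js}^2$ equals $2+\alpha$ on the branch of the hop and $\alpha$ on the other one. If a sum $q$ of hop vectors does not vanish, its scaling dimension satisfies

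$$\tfrac12|\tilde q|^2=\tfrac14\sum_j\big[K^{-1}(q_{j+}+q_{j-})^2+K(q_{j+}-q_{j-})^2\big]\ \ge\ \Delta\equiv\min(1,2K,2/K).\tag{11}$$

Indeed, at least two chains contribute. Each gives at least $(1+\alpha)/2$ if $q_{j+}\pm q_{j-}$ are odd, and at least $\min(K,1/K)$ if they are even. Since $\alpha\le1/4$ when $\min(K,1/K)\ge1/2$, Eq. (7) implies

$$2\eta<\Delta\le1.$$

We shall use the lengths $\ell_n=2^n\le L$ and the cutoffs $\zeta_n(p)=\zeta(\ell_np)$. A *profile of scale $n$* is an even function $0\le\xi\le1$ which equals 1 for $|p|\le1/\ell_n$, vanishes for $|p|\ge C/\ell_n$, and satisfies $|\partial^k\xi|\le C_k\ell_n^k$.

We first show that hopping operators nearly commute outside the light cone. Eq. (3) gives $WW'=e^{i\Theta}W'W$ with

$$\Theta=\pi\,q\cdot q'-\sum_{j,s}\tilde q_{js}\tilde q'_{js}\,\theta(y_s-y'_s),\qquad
\theta(y)=\frac{2\pi}{L}\int_0^y dy'\sum_p\xi(p)\xi'(p)e^{ipy'},\tag{12}$$

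where the last sum includes $p=0$. Let both profiles have scales at most $n$. By Poisson summation, the derivative of $\theta$ is a periodic sum of peaks of area $2\pi$ and width at most of order $\ell_n$, with tails smaller than any power.

Outside the light cone, $\theta(y_s-y'_s)$ thus approaches $\pm s\pi$. The phase $\Theta$ then approaches $\pi\sum_{j,s}(1\mp s)q_{js}q'_{js}$, a multiple of $2\pi$. Hence, for every $k$,

$$|e^{i\Theta}-1|\le C_k\Big[1+\frac{(|x-x'|-|\tau-\tau'|)_+}{\ell_n}\Big]^{-k},\tag{13}$$

with distances measured on the ring. Moreover, $\Theta=0$ unless the two hops share a chain.

Next, let $\Pi_n$ be the linear map which multiplies each $b_{jp}$ and $b^\dagger_{jp}$ of a normal ordered expression by $\zeta_n(p)$. It preserves vacuum expectation values, and

$$\Pi_n\,e^{b^\dagger(f)-b(f)}=e^{-(\|f\|^2-\|\zeta_nf\|^2)/2}\;e^{b^\dagger(\zeta_nf)-b(\zeta_nf)}.\tag{14}$$

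We put $V_{-1}=V_0=V$ and $V_n=\Pi_nV_{n-1}$ for $n\ge1$. Since $\zeta_n\zeta_{n-1}=\zeta_n$, the operator $V_n$ is given by Eq. (4) with the profile $\zeta_n$ and the amplitude $tz_n$, where

$$z_n=\exp\Big[-(1+\alpha)\sum_{p>0}\frac{2\pi}{Lp}(\zeta^2-\zeta_n^2)\Big]\le C\ell_n^{-1-\alpha}.$$

Finally, let $Nt^2\nu_L(d\omega)$ be the spectral measure of $H_0$ in the vector $V|0\rangle$. Different hops lead to orthogonal states, so $J|0\rangle$ has the same measure, and

$$\int e^{-\omega\tau}\nu_L(d\omega)=4\int_{-L/2}^{L/2}dx\;e^{-(2+\alpha)\mathcal F_L(\tau-ix)-\alpha\mathcal F_L(\tau+ix)},\tag{15}$$

$$\mathcal F_L(v)=\frac{\pi v}{L}+\sum_{p>0}\frac{2\pi}{Lp}\,\zeta(p)^2\,(1-e^{-pv}).$$

With $\zeta_n$ in place of $\zeta$, and $\varrho=\tau+|x|$, one has

$${\rm Re}\,\mathcal F_L(\tau\pm ix)\ge\ln(1+\varrho/\ell_n)-C.\tag{16}$$

To see this, note that all terms have a non-negative real part. For $\ell_n\le\varrho\le L$, keep those with $1/\varrho\le p\le1/\ell_n$. Their constant part gives the logarithm, and the part containing $e^{-pv}$ is bounded after a summation by parts. For $\varrho>L$, keep all $p\le1/\ell_n$, and the term $\pi\tau/L$ supplies the rest.

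The integrand of Eq. (15) is therefore at most $C(1+\varrho/\ell_n)^{-2-2\alpha}$. Integrating over $x$ and $\tau$, we obtain

$$\|H_0^{-1/2}V_n|0\rangle\|^2\le CNt^2z_n^2\ell_n^2\le CNt^2\ell_n^{-2\alpha}.\tag{17}$$

By dominated convergence, $\nu_L$ tends weakly to a finite measure $\nu$, and $\chi_L\to\chi=\int\nu(d\omega)/\omega$.

The limit of $\mathcal F_L$ can be written as

$$\mathcal F(v)=\ln\frac vZ+\int_1^\infty(1-\zeta^2)e^{-pv}\frac{dp}{p},\qquad \ln Z=\int_0^\infty(e^{-p}-\zeta^2)\frac{dp}{p}.$$

Thus $e^{-a\mathcal F}$ is the Laplace transform of a probability density $\phi_a(\omega)$, equal to $Z^a\omega^{a-1}/\Gamma(a)$ for $\omega<1$. Parseval's formula then gives

$$\frac{\nu(d\omega)}{d\omega}=4\pi\,\phi_{2+\alpha}\Big(\frac\omega2\Big)\phi_\alpha\Big(\frac\omega2\Big),
\qquad
\frac{\nu(d\omega)}{d\omega}=\frac{4\pi Z^{2+2\alpha}(\omega/2)^{2\alpha}}{\Gamma(\alpha)\Gamma(2+\alpha)}\quad(\omega<2).\tag{18}$$

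In particular $\chi>0$. The quantity $\pi t^2\nu/\omega$ is the lowest order conductivity, whose power law was found in Ref. [7].

## III. ELIMINATION OF THE INTERCHAIN HOPPING

### A. The unitary transformation

Let $c_0<1$ be a small constant, to be fixed below. Let $h$ be the largest integer such that $\ell_h\le L$ and $u\equiv t\ell_h^{1-\eta}\le c_0$. Then $1/\ell_h$ is comparable to $\mathcal E$, and $h\ge1$ for small $t$. For $0\le n\le h$ we write

$$\rho_n=\ell_n/\ell_h,\qquad u_n=t\ell_n^{1-\eta}=u\rho_n^{1-\eta},\qquad T_n=h-n+1.$$

Since $\eta\le\alpha$, we have $tz_n\le Cu_n\ell_n^{-2}$.

Put $G_0(\tau)=\delta(\tau)$. For $n\ge1$, let $G_n$ be the probability density of a sum of $T_n$ independent variables, each uniform on $[-2\ell_n,2\ell_n]$. It is supported in $|\tau|\le2\ell_nT_n$, a range which does not decrease with $n$. Its Fourier transform satisfies

$$|\hat G_n(\omega)|\le2^{-T_n}\le\rho_n\qquad\text{for }|\omega|\ge1/\ell_n.\tag{19}$$

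For $n<h$ we define the Hermitian generators

$$S_n=\int d\tau\,V_n(\tau)\int_{-\infty}^\tau(G_n-G_{n+1}),\qquad
\dot S_n\equiv i[H_0,S_n]=-\int d\tau\,(G_n-G_{n+1})\,V_n(\tau),\tag{20}$$

where $O(\tau)=e^{iH_0\tau}Oe^{-iH_0\tau}$. Both operators are bounded, so $e^{iS_n}$ preserves the domain of $H_0$. We also define

$$V^{(n)}=\int d\tau\,G_n\,V_{n-1}(\tau),\qquad Y_n=\int d\tau\,G_n\,(V_{n-1}-V_n)(\tau).$$

Then $V^{(0)}=V$, $Y_0=0$ and $V^{(n)}+\dot S_n=V^{(n+1)}+Y_n$. It follows that

$$e^{-iS_n}(H_0+V^{(n)})e^{iS_n}=H_0+V^{(n+1)}+Y_n+R_n,$$

$$R_n=e^{-iS_n}V^{(n)}e^{iS_n}-V^{(n)}+\int_0^1d\beta\,\big(e^{-i\beta S_n}\dot S_ne^{i\beta S_n}-\dot S_n\big).\tag{21}$$

With $U_n=e^{iS_n}\cdots e^{iS_{h-1}}$, $U_h=1$ and $U=U_0$, we arrive at the exact identity

$$U^\dagger HU=H_0+V^{(h)}+\sum_{n<h}\mathcal T_n,\qquad \mathcal T_n=U_{n+1}^\dagger(Y_n+R_n)U_{n+1}.\tag{22}$$

Two facts will be used repeatedly. Firstly, $U_{n+1}$ commutes with every $b_{jp}$ having $|p|\ge1/\ell_n$, because the profiles in $S_k$ vanish there for $k>n$.

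Secondly, let $\mathcal C$ be charge conjugation combined with the reflection of the array,

$$b_{jp}\to-b_{-j,p},\qquad \mathcal N_{js}\to-\mathcal N_{-j,s},\qquad F_{js}\to F^\dagger_{-j,s}.$$

This unitary leaves $H_0$ and $|0\rangle$ invariant and commutes with $\Pi_n$. It maps $V$ to $-V$ for every $A$, the sign coming from the Klein factors. Expressions of odd order in $V$ are therefore odd under $\mathcal C$ and have no vacuum expectation value.

### B. Products of hopping operators

The terms of $R_n$ are too large to be estimated by their norms when $n\ll h$. We show here that, in states of low energy, they can be replaced by their vacuum values.

A *monomial* $M$ of scale $n$ is a product of a bounded number of operators $W_{q_i}(x_i,\tau_i;\xi_i)$ with profiles of scale $n$. Five factors will suffice. Its size is

$$d=\sum_i|\tau_i|+\sum_{i<i'}|x_i-x_{i'}|.$$

It is called neutral if $\sum q_i=0$, and charged otherwise. Its bosonic part is a phase times $e^{b^\dagger(f)-b(f)}$, with $f=\sum f_i$.

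Let $\overline M$ be the sum of the translates of $M$ over $j$, integrated over $x$. A *polynomial* of scale $n$ and *weight* $w$ is an operator $P=\int\mu(dM)\,\overline M$ such that

$$\int|\mu(dM)|\,(1+d/\ell_n)^l\lesssim w\qquad\text{for each fixed }l.$$

Here and below, $\lesssim$ hides a constant and a fixed power of $T_n$. Such powers are harmless, because all final sums over $n$ converge geometrically. Clearly $\|P\|\lesssim Nw$. A polynomial of scale $n$ is also one of scale $n+1$, with larger constants. This last remark will be used only a bounded number of times in succession.

The operators $V^{(n)}$ and $\dot S_n$ have weight $u_n\ell_n^{-2}$. In a commutator with $S_n$, the time integral gives a factor $\lesssim\ell_n$. By Eq. (13), the position integral gives a factor $\lesssim\ell_n+d$. A commutator with $S_n$ therefore multiplies the weight by $tz_n\ell_n^2\le Cu_n$.

Let $\psi$ be any normalized state of finite energy, and put

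$$\varepsilon=\langle\psi|H_0|\psi\rangle/N,\qquad \Lambda=1+\ell_h\sqrt\varepsilon,\qquad \delta=\min(\Delta,1-\eta).$$

The main estimate is the following. *If $P$ has scale $n\le h$ and weight $w$, then*

$$\big|\langle U_n\psi|P|U_n\psi\rangle-\langle0|P|0\rangle\big|\lesssim Nw\,\Lambda\,\rho_n^{\delta}.\tag{23}$$

*If $P$ is even under $\mathcal C$, the exponent $\delta$ can be replaced by $\Delta$.*

To prove it, set $P_n=P$, $P_{k+1}=\Pi_kP_k$ and $a_k=(\ell_n/\ell_k)^\Delta$. We establish three intermediate statements.

(i) The commutator $Q_k=-i[S_k,P_k]$ has scale $k$ and weight $wa_ku_k$.

(ii) $|\langle U_{k+1}\psi|P_k-P_{k+1}|U_{k+1}\psi\rangle|\lesssim Nwa_k\,\ell_k\sqrt\varepsilon$.

(iii) $|\langle\psi|P_h|\psi\rangle-\langle0|P|0\rangle|\lesssim Nwa_h\Lambda$.

The factor $a_k$ only matters for $k\ge n+2$, in which case all profiles in $P_k$ equal $\zeta_{k-1}$. It has a different origin for charged and for neutral monomials.

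For a charged monomial it comes from Eq. (14). Consider the momenta $2/\ell_{k-1}\le p\le1/(\ell_n+d)$, for which the original profiles equal 1 and $\zeta_{k-1}$ vanishes. By Eq. (11),

$$\sum_j\big(|f_{jp}|^2+|f_{j,-p}|^2\big)\ge\frac{2\pi}{Lp}\,(2\Delta-Cpd).$$

Summing over $p$, the monomial appears in $P_k$ with a factor at most $C[(\ell_n+d)/\ell_k]^\Delta=Ca_k(1+d/\ell_n)^\Delta$. This bound is trivial if the range of momenta is empty.

For a neutral monomial, the gain comes from the cancellation between its factors. In $P_k$ one has

$$|f_{jp}|\le C\Big(\frac{2\pi}{L|p|}\Big)^{1/2}|p|\,d,\qquad f_{jp}=0\quad\text{for }|p|\ge4/\ell_k.\tag{24}$$

Similarly, the phases (12) of its factors with a given $W'$ of $S_k$ add up to a sum of differences of $\theta$ at arguments within $d$ of each other. For $d\le\ell_k$ and any $l$, this sum is bounded by

$$C_l\,\frac{d}{\ell_k}\sum_s\Big(1+\frac{|x_1-x'+s\tau'|}{\ell_k}\Big)^{-l}.$$

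The commutator with $S_k$ thus gains a factor $d/\ell_k\le a_kd/\ell_n$. For $d>\ell_k$ the same factor can be inserted at no cost. Together with the charged case, this proves (i).

For (ii), we interpolate between $f$ and $\zeta_kf$ along $f+\beta f'$, with $f'=-(1-\zeta_k)f$. Differentiating the normal ordered exponential gives

$$\Pi_kM-M=\int_0^1d\beta\;\kappa_\beta\big[b^\dagger(f')M_\beta-M_\beta\,b(f')\big],\tag{25}$$

where $M_\beta$ is unitary and $0<\kappa_\beta\le1$. The vector $f'$ is supported in $|p|\ge1/\ell_k$, so $b(f')$ commutes with $U_{k+1}$. The expectation value of Eq. (25) in $U_{k+1}\psi$ is therefore at most $2\|b(f')\psi\|$.

For any vector $f'$ supported on a bounded number of chains, the Cauchy–Schwarz and Parseval formulas give

$$\sum_{\rm translates}\|b(f')\psi\|\le CN\sqrt\varepsilon\;\sup_{j,p}\big(L|f'_{jp}|^2/|p|\big)^{1/2}.\tag{26}$$

In our case the supremum is at most $C\ell_k$. For a neutral monomial it is at most $Cd$, by Eq. (24). This proves (ii).

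For (iii), charged monomials have no vacuum expectation value and are bounded by their norm. A neutral monomial of $P_h$ is a constant of modulus at most one times $e^{i\Xi}$, where

$$\Xi=-i\big[b^\dagger(f)-b(f)\big]-\frac{2\pi}{L}\sum_{i,j,s}\tilde q_{i,js}\,y_{i,s}\,\tilde{\mathcal N}_{js}.$$

By neutrality, the coefficient of each $\tilde{\mathcal N}_{js}$ is $O(d/L)$. By Eq. (24), $\|f\|\le Cd/\ell_h$. We use

$$\|(e^{i\Xi}-1)\psi\|\le\|\Xi\psi\|,\qquad \|b^\dagger(f)\psi\|\le\|b(f)\psi\|+\|f\|,$$

together with Eq. (26) and the last term of Eq. (2). The sum over translates of $\|\Xi\psi\|$ is then at most $CNd(\sqrt\varepsilon+1/\ell_h)=CN\Lambda d/\ell_h$. The same holds in the vacuum, and $\langle0|P_h|0\rangle=\langle0|P|0\rangle$. This proves (iii).

We can now derive Eq. (23). Taylor's formula and (i) give

$$e^{-iS_k}P_ke^{iS_k}=P_{k+1}+(P_k-P_{k+1})+Q_k+\text{remainder},$$

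with a remainder of norm $\lesssim Nwa_ku_k^2$. We take the expectation value in $U_{k+1}\psi$ and iterate from $k=n$ to $k=h-1$, which involves fewer than $T_n$ steps. Since $\Delta\le1<2-2\eta$,

$$a_k\ell_k\sqrt\varepsilon\le\rho_n^\Delta\Lambda,\qquad a_ku_k^2\le\rho_n^\Delta,\qquad a_h=\rho_n^\Delta.$$

All terms other than the $Q_k$ are thus $\lesssim Nw\Lambda\rho_n^\Delta$. Bounding $Q_k$ by its norm and using $a_ku_k\le\rho_n^\delta$ gives Eq. (23).

If $P$ is even, then $Q_k$ is odd and $\langle0|Q_k|0\rangle=0$. The estimate just proved, applied to $Q_k$ at scale $k+1$, bounds its expectation value by $Nw\Lambda\,a_ku_k\rho_k^\delta$. Since $1-\eta+\delta\ge\Delta$, we have $a_ku_k\rho_k^\delta\le\rho_n^\Delta$. This completes the proof.

### C. The transformed Hamiltonian

By Taylor's formula, $R_n$ is the sum of three terms:

- an even polynomial $R_n^{(2)}$ of second order, with weight $u_n^2\ell_n^{-2}$;
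- an odd polynomial of third order, with weight $u_n^3\ell_n^{-2}$;
- a remainder of norm $\lesssim Nu_n^4\ell_n^{-2}$.

Put $e_n=\langle0|R_n^{(2)}|0\rangle$ and $\gamma=\Delta/2-\eta>0$. Eq. (23) at scale $n+1$ gives

$$\big|\langle U_{n+1}\psi|R_n|U_{n+1}\psi\rangle-e_n\big|\lesssim\frac{N\Lambda}{\ell_n^2}\big(u_n^2\rho_n^\Delta+u_n^3\rho_n^\delta+u_n^4\big)\lesssim\frac{Nu^2\Lambda}{\ell_h^2}\,\rho_n^{2\gamma}.\tag{27}$$

The last step uses $1-\eta+\delta\ge\Delta$ and $2-2\eta\ge\Delta$.

The term $Y_n$ is of first order and needs a separate argument. Applying Eq. (25) to $V_{n-1}$, we write

$$Y_n=\sum_{j,\,|p|\ge1/\ell_n}\big(b^\dagger_{jp}X_{jp}+{\rm H.c.}\big),\qquad
X_{jp}=\int d\tau\,G_n(\tau)\,e^{i|p|\tau}X^0_{jp}(\tau).\tag{28}$$

Here $X^0_{jp}$ is the coefficient of $b^\dagger_{jp}$ obtained from Eq. (25) at $\tau=0$.

Consider the operator $B_n=\sum X^\dagger_{jp}X_{jp}/|p|$. It is an even polynomial with two hopping factors, whose kernel contains

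$$\sum_{p>0}\frac{2\pi}{Lp^2}\,(\zeta_{n-1}-\zeta_n)^2\,e^{ip(y_s-y'_s)}.$$

This function is of order $\ell_n$ and decays faster than any power beyond the distance $\ell_n$. The weight of $B_n$ is therefore $(tz_{n-1}\ell_n)^2\le Cu_n^2\ell_n^{-2}$, and the same is true with $X^0$ in place of $X$.

Moreover, $X_{jp}|0\rangle=\hat G_n(|p|+H_0)X^0_{jp}|0\rangle$. By Eq. (19), $\langle0|B_n|0\rangle\lesssim Nu_n^2\ell_n^{-2}\rho_n^2$. Eq. (23) then bounds the expectation value of $B_n$ in $U_{n+1}\psi$ by $Nu^2\ell_h^{-2}\Lambda\rho_n^{2\gamma}$, in the sense of $\lesssim$.

The bosons in Eq. (28) commute with $U_{n+1}$. The Cauchy–Schwarz inequality therefore gives

$$|\langle U_{n+1}\psi|Y_n|U_{n+1}\psi\rangle|\le2\sqrt{N\varepsilon}\,\langle B_n\rangle^{1/2}\lesssim Nu\,\ell_h^{-2}\Lambda^{3/2}\rho_n^{\gamma}.\tag{29}$$

We combine Eqs. (27) and (29), use $\Lambda^2\le2(1+\ell_h^2\varepsilon)$, and absorb the powers of $T_n$ into $\rho_n^{\gamma/2}$. The result is

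$$\pm(\mathcal T_n-e_n)\le Cu\,\rho_n^{\gamma/2}\,\big(H_0+N\ell_h^{-2}\big).\tag{30}$$

Since $\|V^{(h)}\|\le CNu\ell_h^{-2}$, summing over $n$ yields, with $e=\sum_ne_n$,

$$\pm\big(U^\dagger HU-H_0-e\big)\le Cu\,\big(H_0+N\ell_h^{-2}\big).\tag{31}$$

The constant $C$ does not depend on $c_0$, so we may choose $c_0$ such that $Cu\le1/2$.

It remains to evaluate $e$. Eq. (28) shows that $\langle0|U_{n+1}^\dagger Y_nU_{n+1}|0\rangle=0$. Hence $e$ is the term of order $t^2$ in $\langle0|U^\dagger HU|0\rangle$, at fixed $h$. With $\varphi=i\sum_nS_n|0\rangle$, this reads

$$e=\langle\varphi|H_0|\varphi\rangle+2\,{\rm Re}\,\langle\varphi|V|0\rangle.$$

Now $H_0\varphi=\sum_n\dot S_n|0\rangle=(V^{(h)}+\sum_nY_n-V)|0\rangle$. Completing the square, we find

$$e+N\chi_Lt^2=\Big\|H_0^{-1/2}\Big(V^{(h)}+\sum_nY_n\Big)|0\rangle\Big\|^2\le CNu^2\ell_h^{-2}.\tag{32}$$

The inequality follows from Eqs. (17) and (19). Indeed, every component of $(V_{n-1}-V_n)|0\rangle$ has energy at least $1/\ell_n$. The term $Y_n$ therefore contributes at most $C\sqrt N\,t\ell_h^{-\eta}\rho_n^{1-\eta}$ to the norm, and $V^{(h)}$ contributes at most $C\sqrt N\,t\ell_h^{-\eta}$.

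The lowest eigenvalue of $H_0$ in our charge sector is at most $Cm/L\le CN\ell_h^{-2}$, and $U$ preserves the sector. The variational principle and Eq. (31) thus give $E_0\le e+CN\ell_h^{-2}$. The lower bound in Eq. (31), applied to $\psi=U^\dagger\Psi$, then shows that

$$|E_0-e|\le CN\ell_h^{-2},\qquad \langle\psi|H_0|\psi\rangle\le CN\ell_h^{-2}.\tag{33}$$

With Eq. (32), this is the first bound of Eq. (8). Whatever order the exact GS may have, it is the image under $U$ of a state whose energy density is $O(\mathcal E^2)$.

## IV. TRANSPORT PROPERTIES

### A. Charge stiffness and sum rule

We now fix $\psi=U^\dagger\Psi$ at the flux $A_0$ of interest, and we also fix $h$. Replace $t$ by $\lambda t$ and let $A$ vary, both in $H$ and in $U$. The trial energy

$$g(\lambda,A)=\langle\psi|U^\dagger HU|\psi\rangle$$

satisfies $g(1,A)\ge E_0(A)$, with equality at $A_0$. Since $\Psi$ is an eigenvector, the variation of the trial state does not contribute to first derivatives at $(1,A_0)$. At this point, therefore,

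$$2ND\le\partial_A^2g,\qquad \langle\Psi|V|\Psi\rangle=\partial_\lambda g.\tag{34}$$

Only pairs of opposite hops contribute to $e_n$. It is thus proportional to $\lambda^2$ and independent of $A$, and

$$g=\langle\psi|H_0|\psi\rangle+\lambda^2e+\langle\psi|V^{(h)}|\psi\rangle+\sum_ng_n,\qquad g_n=\langle\psi|\mathcal T_n|\psi\rangle-\lambda^2e_n.$$

For real $A$ and real $\lambda$ with $|\lambda-1|\le1/2$, Eqs. (30) and (33) give

$$|g_n|\le CNu\,\ell_h^{-2}\,\rho_n^{\gamma/2}.\tag{35}$$

To differentiate this bound we use analyticity. Let $\lambda$ and $A$ be complex, with $|\lambda-1|\le1/2$ and $|{\rm Im}\,A|\le1$, and read $U^{-1}$ for $U^\dagger$. By Eq. (21), $\mathcal T_n$ is made of polynomials with a single hopping factor and of norm at most $CNu_n\ell_n^{-2}$. These are conjugated by exponentials of $S_k$, in order of increasing $k$.

We expand the exponentials in nested commutators and count terms in the standard way [18]. When $S_k$ acts, all factors already present have scale at most $k$ and times $O(\ell_kT_k)$. By Eq. (13), a commutator of $S_k$ with a product of $i$ factors then costs at most $iCu_kT_k^2$.

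A term with $i_k$ commutators with each $S_k$, and $i=\sum i_k$ in total, is thus multiplied by at most $i!\prod_k(Cu_kT_k^2)^{i_k}/i_k!$. The sum of these factors is

$$\sum_{i\ge0}\Big(C\sum_ku_kT_k^2\Big)^i\le2$$

if $c_0$ is small enough, because $\sum_ku_kT_k^2\le Cu$. Consequently, throughout the complex domain,

$$|g_n|\le CNu\,\ell_h^{-2}\,\rho_n^{-2}.\tag{36}$$

Suppose that a function $\phi$ is analytic and bounded by $M_1$ for $|z|\le1/2$, and bounded by $M_0\le M_1$ on the real diameter. Then, for each integer $k\ge3$,

$$|\phi'(0)|+|\phi''(0)|\le C_k\,M_0\,(M_1/M_0)^{2/k}.\tag{37}$$

Indeed, put $a=\frac14(M_0/M_1)^{1/k}$. By Cauchy's estimates, the Taylor polynomial of degree $k-1$ differs from $\phi$ by at most $M_0$ on $[-a,a]$. It is therefore bounded by $2M_0$ there, so its coefficient of $z^l$ is at most $C_kM_0a^{-l}$.

We apply Eq. (37) to each $g_n$, in each variable, with the bounds (35) and (36). For $k$ large enough, the first two derivatives of $g_n$ are at most $CNu\ell_h^{-2}\rho_n^{\gamma/4}$, which is summable over $n$. The derivatives of $V^{(h)}$ are bounded in norm by $CNu\ell_h^{-2}$. Hence

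$$|\partial_A^2g|+|\partial_\lambda g-2e|\le CNu\,\ell_h^{-2}\le CNt\,\mathcal E^{1+\eta}.$$

With Eqs. (6), (32) and (34), this proves the last two bounds of Eq. (8).

For $L\ge1/E^*$ we have $t\mathcal E^{1+\eta}=E^{*2}=t^2\,t^{2\eta/(1-\eta)}$. Also $\chi_L\ge\chi/2$ when $t$ is small, so $I\ge\pi\chi t^2/4$. Eq. (9) follows, and the proof of (A) is complete.

### B. Charge stiffness: open shell configuration

We turn to (B). Let $\eta=\alpha$, $\sum_j\mathcal N_{j+}=1$, $\sum_j\mathcal N_{j-}=0$ and $L\le c/E^*$, with $c$ small. Then $\ell_h$ is comparable to $L$ and $u$ is small. In this subsection the constants may depend on $m$.

At least one chain carries an odd charge. By the expression for $|\tilde q|^2$ in Eq. (11), the ground states of $H_0$ are therefore the $m$ vectors $F^\dagger_{j+}|0\rangle$. They are separated from the rest of the spectrum by a gap of order $1/L$.

Put $\mathcal W=U^\dagger HU-H_0-e$ and consider its restriction to this subspace.

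- The terms $Y_n$ do not contribute, by Eq. (28).
- The terms $R_n$ contribute $O(u^2/L)$, by Eq. (27).
- The matrix elements of $V^{(h)}$ are those of $V$, since the states are degenerate and contain no bosons.

By Eq. (3), $V$ moves the extra particle to a neighbouring chain with the amplitude $-t_Le^{\pm iA}$, where

$$t_L=tL\exp\Big[-(1+\alpha)\sum_{p>0}\frac{2\pi}{Lp}\,\zeta(p)^2\Big].$$

This amplitude is comparable to $tL^{-\alpha}$, that is, to $u/L$.

Eq. (31) bounds $\pm\mathcal W$ by $Cu(H_0+1/L)$. Splitting a trial vector into its components inside and outside the subspace, and using the Cauchy–Schwarz inequality and the gap, shows that the excited states shift the lowest level by $O(u^2/L)$. Hence

$$E_0(A)=\text{const}-2t_L\max_{k}\cos(A-2\pi k/m)+O(u^2/L),\tag{38}$$

where $k$ runs over the integers and the constant does not depend on $A$. For $c$ small enough, $E_0$ therefore varies by at least $t_L(1-\cos(\pi/m))$ over a period.

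On the other hand, the slope of $E_0$ vanishes at its minimum and can only jump downwards. The same variation is thus at most $\pi^2N\sup_AD$. This gives $\sup_AD\ge c'tL^{-1-\alpha}$. At $L=c/E^*$, Eq. (8) gives $I\le Ct^2$, so $\sup_Ar$ is of order $t^{2\alpha/(1-\alpha)}$. This proves (B).

### C. Optical conductivity

The stiffness of a finite system would miss any absorption that collapses to zero frequency as the size grows. Statement (C) shows that such absorption also carries a vanishing fraction of the weight.

Let $J_H(\tau)=e^{iH\tau}Je^{-iH\tau}$, with $\tau\ge0$ in a fixed bounded interval. We expand $J_H$ in its Dyson series and count the commutators as in Sec. IV A. The term with $k$ factors of $V$ contributes to $[J_H(\tau),J]$ an operator of norm at most

$$CNt\,(k+1)\,\tau^k\,[Ct(1+\tau)]^{k+1}.$$

For small $t$, we thus have $[J_H(\tau),J]=[J(\tau),J]+O(Nt^3)$.

The operator $[J(\tau),J]$ is a polynomial of scale 0 and weight $t^2$. Since $\Psi=U\psi$ with $\Lambda\le C$, and since $h\to\infty$, Eq. (23) shows that its GS expectation value differs from its vacuum value by $o(Nt^2)$. In the spectral representation this means

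$$\frac1{t^2}\int_0^\infty\omega\sin(\omega\tau)\,\sigma^{reg}\,d\omega-\pi\int\sin(\omega\tau)\,\nu_L(d\omega)\longrightarrow0,$$

uniformly on the interval. Integrating over $\tau$ and using $\nu_L\to\nu$, we obtain

$$\frac1{t^2}\int_0^\infty(1-\cos\omega\tau)\,\sigma^{reg}\,d\omega\longrightarrow\pi\int(1-\cos\omega\tau)\,\frac{\nu(d\omega)}{\omega}.\tag{39}$$

The left-hand side is uniformly bounded for $\tau\le1$. It is then at most $C(1+\tau^2)$ for all $\tau$, because $1-\cos kx\le k^2(1-\cos x)$ for integer $k$.

Any smooth even function of $\omega$ which vanishes near 0 and equals 1 at large $|\omega|$ is an integral of $1-\cos\omega\tau$ against a rapidly decreasing function of $\tau$. By dominated convergence, Eq. (39) extends to such functions. Since $\nu$ has no atoms, it follows that

$$\frac1{t^2}\int_{\omega_0}^\infty\sigma^{reg}\,d\omega\longrightarrow\pi\int_{\omega_0}^\infty\frac{\nu(d\omega)}{\omega}.$$

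We subtract this from the sum rule $I/t^2\to\pi\chi$ of Sec. IV A and obtain Eq. (10). For $\omega_0\le2$, the limiting fraction is

$$\frac{2\pi Z^{2+2\alpha}}{\chi\,\Gamma(1+\alpha)\Gamma(2+\alpha)}\Big(\frac{\omega_0}{2}\Big)^{2\alpha}.\tag{40}$$

It vanishes as $\omega_0\to0$. The lowest order line shape therefore exhausts the exact sum rule, and no weight is left at zero frequency.

## V. CONCLUSIONS

We have determined the limit left open in Ref. [3] for the bosonized model of coupled chains. For every $\alpha>0$, the transverse optical weight becomes entirely incoherent as $t_\perp\to0$, for any number of chains and with the thermodynamic limit taken first. In this optical sense there is no threshold in $\alpha$.

For $\alpha<\sqrt2-1$, the power $t_\perp^{2\alpha/(1-\alpha)}$ predicted at infinite coordination [7] is a rigorous upper bound at finite coordination. It is attained in open shells at the cross-over length. Beyond this value of $\alpha$, where pair hopping dominates, the fraction still vanishes, with any exponent smaller than $2K_0/(1-K_0)$, where $K_0=\min(K,1/K)$. In all cases the total weight is $\pi\chi_Lt_\perp^2$, up to an error of order $E^{*2}$.

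Some limitations should be stated. The proof covers the spinless continuum model (4) and not the lattice Hamiltonian diagonalized in Ref. [3]. The power law (9) concerns the stiffness defined by Kohn's formula, whereas Eq. (10) is proved without a rate. We do not claim that the exponent is optimal for $\alpha\ge\sqrt2-1$. Finally, we give no lower bound on $D$ for $L\gg1/E^*$. Whether a Drude peak survives there, and whether the bands are split, depends on the order that develops below the cross-over, which our argument leaves undetermined.

## References

[1] P. W. Anderson, Phys. Rev. Lett. **67**, 3844 (1991).

[2] D. G. Clarke, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994).

[3] S. Capponi, D. Poilblanc and F. Mila, Phys. Rev. B **54**, 17547 (1996), cond-mat/9608004.

[4] C. Bourbonnais and L. G. Caron, Int. J. Mod. Phys. B **5**, 1033 (1991); D. Boies, C. Bourbonnais and A.-M. S. Tremblay, Phys. Rev. Lett. **74**, 968 (1995).

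[5] V. M. Yakovenko, JETP Lett. **56**, 510 (1992).

[6] S. Capponi, D. Poilblanc and E. Arrigoni, Phys. Rev. B **57**, 6360 (1998), cond-mat/9709169.

[7] A. Georges, T. Giamarchi and N. Sandler, Phys. Rev. B **61**, 16393 (2000), cond-mat/0001063.

[8] E. Arrigoni, Phys. Rev. Lett. **83**, 128 (1999).

[9] V. Mastropietro, *Conductivity between Luttinger liquids: coupled chains and bilayer graphene*, arXiv:1012.5736.

[10] S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993); F. Wegner, Ann. Phys. (Leipzig) **3**, 77 (1994).

[11] S. Kehrein, Phys. Rev. Lett. **83**, 4914 (1999), cond-mat/9908048; see also cond-mat/0006403.

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[13] A. Paramekanti, N. Trivedi and M. Randeria, Phys. Rev. B **57**, 11639 (1998).

[14] D. Mao and D. Chowdhury, arXiv:2209.06817 and arXiv:2304.07318.

[15] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

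[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. VII.

[17] W. Kohn, Phys. Rev. **133**, A171 (1964); P. Maldague, Phys. Rev. B **16**, 2437 (1977).

[18] D. W. Robinson, Commun. Math. Phys. **7**, 337 (1968).
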